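# Kink Dependent Dynamics and Freezing Thresholds in an Aperiodic Chain: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenches from states with $K$ equally spaced kinks in a chain of interacting spinless fermions on $L$ sites, with potential $h\cos(2\pi\alpha x^n+\phi)$ and $0<n<1$. Simulations of 24 sites by Prasad and Garg indicated that relaxation speeds up with $K$ and stops at a potential strength that grows with $K$. We prove bounds for arbitrarily long chains and all interactions $|V|<2t_0$, where $t_0$ is the hopping. The imbalance lost by time $t$ is bounded above and below by constants times $Kt/L$. For well separated kinks, this holds over a time range that diverges with $L$ at every fixed $h$. In a fixed time window, the freezing threshold of the charge density wave is of exact order $L^{1-n}$. States with a fixed number of kinks keep their imbalance for times exponential in $L^{1-n}$ already at $h\sim L^{(1-n)/2}$. The two thresholds therefore differ by at least a power of $L$. The main input is a proof that a domain wall melts ballistically in the XXZ chain for every anisotropy $|\Delta|<1$.

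## I. Introduction

A strong random or aperiodic potential can prevent an interacting system from forgetting its initial state. This is many-body localization (MBL) [1]. It is usually detected through the density imbalance, starting from a charge density wave (CDW) [2] or from a single domain wall [3].

Prasad and Garg [4] interpolated between these two states by varying the number of kinks. They used a slowly varying aperiodic potential [5] and chains of up to 24 sites. The exponent $\gamma$ in a fit $I(t)\sim t^{-\gamma}$ increased with the number of kinks, and so did the potential strength at which $\gamma$ vanished. At $V=t_0$ the 1-kink state froze at $h=4t_0$, while the CDW kept relaxing beyond the level-statistics estimate $6.3t_0$.

Later work has clarified parts of this picture. Haldar *et al.* [6] explained initial state dependence in strongly disordered random chains with a model of few-site resonances. Jiang, Surace and Motrunich [7] used the largest charge that can cross a cut as a test of localization. For the slowly varying potential, Li, Tu and Das Sarma [8] found an effective transition and thermal clusters of size about $L^{1-n}$, using a heuristic renormalization group. They left the thermodynamic limit open.

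One obstacle to a proof is already present at $h=0$, where the model is the XXZ chain. Ballistic melting of a kink is exactly known for free fermions [9]. With interactions it is supported by simulations [10] and by generalized hydrodynamics [11]. Exact finite-time formulas exist [12–14], but to our knowledge they have not yielded a proof that the transferred charge grows linearly. Even the real-time decay of the return probability in Ref. [12] was found by numerical evaluation. Prosen's bound on ballistic transport [15] concerns linear response at high temperature and does not cover a kink state.

We remove this obstacle and then treat the model of Ref. [4]. The main results are as follows.

- In the clean chain with $|V|<2t_0$, every configuration has probability exponentially small in $t$ after a quench from one kink. The number of particles crossing the kink grows linearly, with probability exponentially close to one (Theorem 3).

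- In the aperiodic chain, $1-I(t)$ is of order $Kt/L$ over an explicit time range. For dilute kinks, the exponent $\gamma$ measured in a fixed window is asymptotically proportional to $K/L$ and independent of $h$ (Theorem 1).

- At any fixed $h$, the 1-kink state transfers at least of order $(L^{1-n}/h)^{1/3}$ particles. No finite $h$ keeps the transferred charge bounded as $L\to\infty$.

- The CDW needs $h\gtrsim L^{1-n}$ to retain its imbalance. For a few-kink state, $h\sim L^{(1-n)/2}$ suffices for stretched exponentially long times (Theorem 2). The gap between thresholds seen in Ref. [4] thus becomes a power of $L$.

Section II defines the model and Section III states the results on the imbalance. Section IV proves ballistic melting. Sections V and VI prove the results on relaxation and on freezing, respectively. Section VII discusses what remains open.

## II. Model

We set $t_0=1$ and consider the open chain

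$$
H=\sum_{x=1}^{L-1}e_x+\sum_{x=1}^L h_xn_x,\qquad e_x=-(c_x^\dagger c_{x+1}+\mathrm{h.c.})+Vn_xn_{x+1}. \tag{1}
$$

Here $h_x=h\cos[\vartheta(x)+\phi]$ and $\vartheta(x)=2\pi\alpha x^n$, with $\alpha>0$ and $0<n<1$. An overline denotes the average over uniform $\phi$. We assume $|V|<2$ throughout, which includes the case $V=1$, $n=1/2$ of Ref. [4]. Define

$$
\Delta=\cos\theta=-\frac V2,\qquad s=\sin\theta>0,\qquad \kappa=\frac{s^2}{32\ln(48/s^2)},\qquad F=\frac{h}{L^{1-n}}.
$$

The parameter $F$ measures the local slope of the potential:

$$
|h_{x+1}-h_x|\le 2\pi\alpha n\,F\,(L/x)^{1-n}. \tag{2}
$$

It is convenient to introduce

$$
g_x=c_x^\dagger c_{x+1}+\mathrm{h.c.}-\Delta\,(n_x-n_{x+1})^2 .
$$

This operator annihilates a bond without a kink, and $\|g_x\|\le2$. At fixed particle number, $\sum e_x=-\sum g_x-\frac V2(n_1+n_L)$ up to a constant. Nearest neighbour hops produce no fermionic signs in the occupation basis.

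The initial state consists of $K+1$ blocks of length $\ell=L/(K+1)$, alternately filled and empty, with $K$ odd. The CDW has $\ell=1$. The imbalance $I(t)$ is $2/L$ times the difference between the mean populations of the initially filled and initially empty sites.

Let $N_e(t)$ be the mean population of the initially empty sites. Let $q_x(t)$ be the mean net charge that has crossed bond $(x,x+1)$ to the right. Then

$$
1-I(t)=\frac4L N_e(t),\qquad N_e(t)=\sum_{k=1}^K\pm\, q_{k\ell}(t),\qquad |q_x(t)|\le t. \tag{3}
$$

The signs are the orientations of the kinks. The last bound holds because the current operator has norm one.

Constants denoted $C$ may change from line to line. They never depend on $L$, $h$, $\phi$ or time, and they depend on $K$ only when written $C_K$.

## III. Density Imbalance of Kink States

**Theorem 1.** There are $t_*\ge1$ and $0<\zeta\le1$, depending only on $V,\alpha,n$, such that for all $L,K,h,\phi$,

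$$
\kappa\,\frac{Kt}{L}\le 1-I(t)\le 4\,\frac{Kt}{L}\qquad\text{whenever}\quad t_*\le t\le\zeta\min\{\ell,F^{-1/3}\}. \tag{4}
$$

Now fix $t$ and let $L\to\infty$ with $F\to0$, for instance at fixed $h$. Then $(L/K)\,[I(t)-I(t)|_{h=0}]\to0$, uniformly in $K$ and $\phi$. If also $\ell\to\infty$, then

$$
\frac{L}{4K}\,[1-I(t)]\to M(t), \tag{5}
$$

where $M(t)$ is the mean charge that crosses a single kink in the infinite clean chain.

By Eq. (5), the decay exponent of a dilute kink state between two fixed times is

$$
\gamma\equiv\frac{\ln[I(t_1)/I(t_2)]}{\ln(t_2/t_1)}=\frac{4K}{L}\left[\frac{M(t_2)-M(t_1)}{\ln(t_2/t_1)}+o(1)\right]. \tag{6}
$$

Theorem 3 below shows that the bracket is positive once $t_2$ is large enough. Hence $\gamma$ increases with $K$ and decreases with $L$. Both trends were observed for low-kink states in Ref. [4].

For $K=1$, fixed $h>0$ and large $L$, Eq. (4) gives

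$$
\max_t N_e(t)\ge\frac{\kappa\zeta}{4}\left(\frac{L^{1-n}}h\right)^{1/3}\quad\text{for every }\phi. \tag{7}
$$

The charge transport capacity of Ref. [7] is an upper bound on the left side. It therefore diverges in this model at every $h$.

### Freezing thresholds

Equation (6) shows that $\gamma\to0$ for few-kink states even at $h=0$. A vanishing fitted exponent thus cannot define freezing on long chains. We instead fix a tolerance $\delta$ and an observation time $T$, and set

$$
h_K(T)=\sup\{h\ge0:\ \overline{I(t)}<1-\delta\ \text{ for some }t\le T\},
$$

with $h_K=0$ if the set is empty. Above $h_K(T)$, the imbalance is retained throughout the observation.

**Theorem 2.** There is $\delta_0>0$, depending only on $V,\alpha,n$, such that the following hold for each $0<\delta<\delta_0$ and all large $L$. The constants in (b) and (c) may depend on $\delta$.

(a) For every $K$ and $T\ge\ell$,
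$$h_K(T)\ge L^{1-n}/\ell^{3}.$$

(b) For every $K$ and $T\ge\ell$,
$$h_K(T)\le C\,(T/\ell)\max\{1,\,L^{1-n}/\ell\}.$$

(c) For each fixed $K$ there are $C_K,\zeta_K>0$ such that
$$h_K(T)\le C_K\,L^{(1-n)/2}\qquad\text{for all }T\le\exp(\zeta_KL^{1-n}).$$

For the CDW, parts (a) and (b) give $L^{1-n}\le h_{\rm CDW}(T)\le CTL^{1-n}$, which fixes the power of $L$ at fixed $T\ge1$. Parts (a) and (c) give

$$
\frac{h_K(T)}{h_{\rm CDW}(T)}\le C_K\,L^{-(1-n)/2}\qquad\text{for }1\le T\le\exp(\zeta_KL^{1-n}). \tag{8}
$$

For example, take $n=1/2$ and $L^{1/4}\ll h\ll L^{1/2}$. At any fixed time the CDW then evolves as if there were no potential. Under the same Hamiltonian, the 1-kink state keeps its imbalance for a time exponential in $\sqrt L$.

## IV. Melting of a Single Interface

Consider $H_0=-\sum_{x\in\mathbb Z}g_x$. Let $\omega$ be the configuration with sites $x\le0$ filled and sites $x\ge1$ empty, and let $\psi(t)=e^{-iH_0t}|\omega\rangle$. The Hilbert space is spanned by the configurations $\eta$ reached from $\omega$ by finitely many hops.

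Write $1-D(\eta)$ for the position of the leftmost hole and $D'(\eta)$ for that of the rightmost particle. Appendix A constructs the dynamics and proves the light-cone bound

$$
\|e^{\rho D}\psi(t)\|,\ \|e^{\rho D'}\psi(t)\|\le e^{2t\sinh\rho}\qquad(\rho,t\ge0). \tag{9}
$$

**Theorem 3.** For $|V|<2$, every $t\ge0$ and every configuration $\mu$,

$$
|\langle\mu|\psi(t)\rangle|^2\le2e^{-s^2t/4}. \tag{10}
$$

With probability at least $1-4e^{-s^2t/16}$, the sites $1\le x\le3t$ contain more than $\kappa t$ particles. In particular,

$$
\kappa t\,(1-4e^{-s^2t/16})\le M(t)\le t .
$$

At $V=0$ the probabilities form the Poissonized Plancherel measure, and a bound of the type (10) goes back to Vershik and Kerov [16]. For $|V|>2$ the return probability does not decay to zero [17], so no such bound can hold there.

The proof uses a non-unitary operator $\Omega$ that multiplies $\psi(t)$ by an exponentially growing number. Its rows have small weighted norm, which forces every amplitude to be small. The operator belongs to the family of highest-weight transfer matrices found for boundary driven chains by Prosen and by Karevski, Popkov and Schütz [15,18,19]. The algebra is theirs. The new steps are the row estimate (13) and its application to the quench.

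**Proof.** *Step 1: the operator.* For $\tau>0$ and integer $k$, set

$$
\begin{aligned}
a_k&=\cos k\theta-i\tau\sin k\theta,&\qquad u_k&=-\sin k\theta-i\tau\cos k\theta,\\
b_k&=\cos k\theta,& d_k&=\sin k\theta .
\end{aligned}
$$

Given configurations $\mu$ and $\eta$, assign to site $x$ the level $k=\sum_{y<x}(\mu_y-\eta_y)$. Give the site the weight $a_k$, $u_k$, $b_k$ or $d_k$ when $(\mu_x,\eta_x)$ is $(1,1)$, $(1,0)$, $(0,0)$ or $(0,1)$, respectively. Let $\Omega_{\mu\eta}$ be the product of all weights. Since $a_0=b_0=1$, only finitely many factors differ from one.

Since $d_0=0$, the product vanishes if a level becomes negative. Thus $\Omega$ only moves particles to the left. It preserves finite linear combinations of configurations, and $\Omega|\omega\rangle=|\omega\rangle$. Appendix B verifies that on these combinations

$$
\Omega H_0=(H_0+is\tau)\,\Omega. \tag{11}
$$

*Step 2: the rows of $\Omega$.* Because $\theta$ is real,

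$$
|a_k|^2+|u_k|^2=1+\tau^2,\qquad |b_k|^2+|d_k|^2=1\qquad\text{for all }k. \tag{12}
$$

Fix $\mu$ and an integer $j\ge0$. We claim that

$$
\sum_{\eta:\,D(\eta)\le j}|\Omega_{\mu\eta}|^2\le(1+\tau^2)^j. \tag{13}
$$

If $D(\mu)>j$, every term contains the factor $d_0$ and vanishes. Otherwise $\mu$ and $\eta$ are both filled on $x\le-j$, and $\mu$ has exactly $j$ particles on $x>-j$.

First restrict $\eta$ to be empty beyond some large site $R$. Enlarge the sum by allowing all occupations on $-j<x\le R$. Now sum over $\eta_R$, then over $\eta_{R-1}$, and so on. By Eq. (12), each sum gives $1+\tau^2$ if $\mu_x=1$ and $1$ if $\mu_x=0$, whatever the level. Letting $R\to\infty$ proves Eq. (13).

Choose $e^{2\rho}=1+2\tau^2$. Writing $e^{-2\rho D}=(1-e^{-2\rho})\sum_{j\ge D}e^{-2\rho j}$, we obtain

$$
\sum_\eta e^{-2\rho D(\eta)}|\Omega_{\mu\eta}|^2\le\frac{e^{2\rho}-1}{e^{2\rho}-1-\tau^2}=2. \tag{14}
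$$

*Step 3: the amplitudes.* Equation (11) gives $\Omega H_0^p|\omega\rangle=(H_0+is\tau)^p|\omega\rangle$ for all $p\ge0$. By Eq. (14), each row of $\Omega$ is a bounded functional in the norm $\|e^{\rho D}\cdot\|$. The exponential series for $\psi(t)$ converges in that norm (Appendix A). Summing it gives

$$
\sum_\eta\Omega_{\mu\eta}\langle\eta|\psi(t)\rangle=e^{s\tau t}\langle\mu|\psi(t)\rangle .
$$

Apply the Cauchy–Schwarz inequality with Eqs. (9) and (14), and use $2\sinh\rho\le2\tau^2$:

$$
|\langle\mu|\psi(t)\rangle|^2\le2\exp(-2s\tau t+4\tau^2t).
$$

The choice $\tau=s/4$ proves Eq. (10).

*Step 4: counting.* By Eq. (9) with $\rho=1$, each of the events $D>3t$ and $D'>3t$ has probability at most $e^{-(6-4\sinh1)t}\le e^{-t}$.

Let $w=\lfloor3t\rfloor$. There are $\binom wj^2$ configurations with $D,D'\le w$ in which exactly $j$ particles have crossed. With $y=s^2/48$,

$$
\sum_{j\le\kappa t}\binom wj^2\le y^{-2\kappa t}(1+y)^{2w}\le e^{s^2t/16}\,e^{s^2t/8}.
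$$

By Eq. (10), these configurations have total probability at most $2e^{-s^2t/16}$. Adding the two light-cone events gives at most $4e^{-s^2t/16}$. Finally, $M(t)\le t$ as in Eq. (3). ∎

## V. Relaxation in the Aperiodic Potential

We use the following standard consequence of the Lieb–Robinson bound [20]. Consider a chain with nearest neighbour terms of norm at most 2 and arbitrary on-site terms, and let $O$ act on $p$ consecutive sites. Restrict the Hamiltonian to an interval containing all sites within distance $r$ of these sites. This changes $O(t)$ by at most $Cp\|O\|e^{vt-r}$ in norm, where $C$ and $v$ are absolute constants.

**Proof of Theorem 1.** The upper bound follows from Eq. (3).

For the lower bound, take a kink on a bond $(x_0,x_0+1)$ with $x_0\ge L/2$. Let $O$ project on configurations with more than $\kappa t$ particles on the $\lfloor3t\rfloor$ initially empty sites next to it. Put $w=\lceil(v+5)t\rceil$ and $\Lambda=\{x_0-w+1,\dots,x_0+w\}$.

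For small $\zeta$ we have $w\le\ell/2$. Then $\Lambda$ contains one kink, avoids the ends of the chain, and lies in $x\ge L/4$. We compare $\langle O(t)\rangle$ with the clean infinite chain in three steps.

(i) Replace $H$ by $H_\Lambda=-\sum g_x+\sum h_xn_x$, keeping only the bonds and sites inside $\Lambda$. The error is at most $Cte^{-t}$.

(ii) Remove the potential. The particle number in $\Lambda$ is now conserved, so we may subtract $h_{x_0}$ from every $h_x$. By Eq. (2), the remaining potential has norm at most $CFw^2$. Duhamel's formula bounds the error by $CFw^2t\le CFt^3$.

(iii) Extend the window by a filled and an empty half-line, and replace its Hamiltonian by $H_0$. Of the added terms, only the two boundary bonds act on the window-evolved state. They do so only if an end site of $\Lambda$ has changed its occupation. Equation (9) also holds in the window, so Duhamel's formula bounds the change of the state by $4te^{2t\sinh1-w}\le4te^{-t}$.

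Theorem 3, reflected if necessary, now gives

$$
\langle O(t)\rangle\ge1-4e^{-s^2t/16}-Cte^{-t}-CFt^3\ge\tfrac12
$$

for large $t_*$ and small $\zeta$. At least $K/2$ kinks have $x_0\ge L/2$, and their windows are disjoint. Since occupations are nonnegative, $N_e\ge K\kappa t/4$. This proves Eq. (4).

For the limits, fix $\epsilon>0$. At most $2\epsilon K$ kinks lie in $x<\epsilon L$, and each contributes at most $t$ in modulus to Eq. (3). For the other kinks, apply (i) and (ii) to the current, using a window of fixed half-width $w$ cut off at the end of the chain. This gives

$$
\big|q_{x_0}(t)-q_{x_0}(t)|_{h=0}\big|\le Cte^{vt-w}+C\epsilon^{-1}Fw^2t^2 .
$$

Let $L\to\infty$, then $w\to\infty$, then $\epsilon\to0$. This proves the first limit. If $\ell\to\infty$, each window eventually contains a single kink, and (iii) identifies the limit of $\pm q_{x_0}$ with $M(t)$. ∎

**Proof of Theorem 2(a).** Take $F=\ell^{-3}$ and let $\ell_0=t_*/\zeta$. If $\ell\ge\ell_0$, Eq. (4) at $t=\zeta\ell$ gives $1-I\ge\kappa\zeta/2$.

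If $\ell<\ell_0$, let $y$ be an initially empty site next to a kink with $x_0\ge L/2$. There are at least $K/4$ such sites. The function $\langle n_y(t)\rangle$ and its first derivative vanish at $t=0$. Its second derivative there is $2\|n_yH\Psi_0\|^2\ge2$, where $\Psi_0$ is the initial state.

The third derivative is bounded by $\|[H,[H,[H,n_y]]]\|\le C$, because only potential differences near $y$ enter and $F\le1$. Hence $\langle n_y(t_1)\rangle\ge t_1^2/2$ at a fixed small time $t_1\le1$, and $1-I(t_1)\ge t_1^2/(4\ell_0)$.

Both bounds hold for every $\phi$. Take $\delta_0$ to be the smaller of the two. ∎

## VI. Pinning of Kinks by the Local Slope

Energy conservation is known to restrict transport in tilted chains [21], and domain walls in such chains were found not to melt in Refs. [22,23]. We need local and quantitative forms of these ideas, because the slope of our potential changes sign.

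**Lemma 1.** Suppose $|h_{x+1}-h_x|\le f'$ for $y\le x<y+R$. For any initial state,

$$
|h_{y+R}-h_y|\,|q_y(t)|\le4R+16t+\tfrac12f'R(R-1). \tag{15}
$$

**Proof.** Let $E=\sum_{x=y}^{y+R-1}e_x$, and let $j_x=i[e_x,n_{x+1}]$ be the current. With bonds outside the chain set to zero,

$$
i[H,E]=i[e_{y-1},e_y]+i[e_{y+R},e_{y+R-1}]-\sum_{x=y}^{y+R-1}(h_{x+1}-h_x)j_x .
$$

Integrating in time and using $\|e_x\|\le2$ gives $|\sum_x(h_{x+1}-h_x)q_x|\le4R+16t$. The difference $q_y-q_x$ is the change in population of $x-y$ sites, so $|q_x-q_y|\le x-y$. Replacing each $q_x$ by $q_y$ proves Eq. (15). ∎

**Proof of Theorem 2(b).** An initially empty block holds at most $\ell$ particles, and each kink borders exactly one such block. Therefore

$$
N_e\le\sum_k\min\{\ell,|q_{k\ell}|\}.
$$

Put $\epsilon=\delta/16$. The kinks at $y<\epsilon L$ contribute at most $\epsilon L$.

For the other kinks take $R=\lceil\zeta'\min\{\ell,L^{1-n}\}\rceil\le\ell$. Choose $\zeta'\le\epsilon^3$ so small that $\vartheta(y+R)-\vartheta(y)\le\pi$ for large $L$. The sine of a uniform angle has modulus below $\epsilon$ with probability at most $\epsilon$. Outside such an event,

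$$
|h_{y+R}-h_y|\ge2h\epsilon\sin\frac{\vartheta(y+R)-\vartheta(y)}2\ge4\alpha n\epsilon FR .
$$

Equation (2) allows $f'=2\pi\alpha nF/\epsilon$. For $t\le T$, Lemma 1 then gives

$$
|q_y(t)|\le\frac{5T}{\alpha n\epsilon FR}+\frac{R-1}{\epsilon^2}.
$$

The second term is at most $\epsilon\ell$. So is the first when $h$ exceeds the bound in (b). Including the exceptional phases, each of these kinks contributes at most $3\epsilon\ell$ on average. Thus $\overline{N_e}\le4\epsilon L$ and $1-\overline I\le\delta$. ∎

The next estimate holds at all times. It is proved in Appendix C.

**Lemma 2.** Let a window $\Lambda$ of $2w$ sites start with one kink at its centre and evolve under $H_\Lambda$. Suppose the differences $h_{x+1}-h_x$ in $\Lambda$ have a common sign and moduli in $[f,f']$, with $f>0$. There is $E_0=C(1+1/f)$ such that, at all times:

- the component of the state in which an end site has changed has norm at most $\exp[(E_0-fw/4)/f']$;
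- the mean number of particles that have crossed the kink is at most $2\sqrt{E_0/f}$.

**Proof of Theorem 2(c).** Put $\epsilon=\delta/(4K)$. With probability at least $1-\delta/4$, every kink satisfies $|\sin[\vartheta(k\ell)+\phi]|\ge\epsilon$. Fix such a phase.

Surround each kink by a window of half-width $w=\lfloor\zeta'L^{1-n}\rfloor$. Choose $\zeta'$, depending on $K$, so that $\vartheta$ stays within $\epsilon/2$ of its value at the kink. For large $L$ we have $w<\ell/2$. By the mean value theorem, Lemma 2 applies in every window with

$$
f=\pi\alpha n\epsilon F,\qquad f'=4\pi\alpha n(K+1)F .
$$

Here $fw$ is at least a constant times $h$, while $E_0\le C_K(1+L^{1-n}/h)$. Hence $fw\ge8E_0$ whenever $h\ge C_KL^{(1-n)/2}$.

Let $\Phi(t)$ be the state obtained by evolving each window separately and leaving all other sites unchanged. The omitted on-site terms act on $\Phi(t)$ as a constant. The omitted terms $g_x$ annihilate it, except on the $2K$ bonds at the window boundaries. Lemma 2 and Duhamel's formula show that the true state $\Psi(t)$ obeys, up to a phase,

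$$
\|\Psi(t)-\Phi(t)\|\le4Kt\,e^{-fw/8f'}. \tag{16}
$$

The right side tends to zero for $t\le e^{fw/16f'}$, and $fw/16f'\ge\zeta_KL^{1-n}$.

In $\Phi(t)$ we have $1-I\le4Kw/L\to0$. The excluded phases add at most $\delta/2$ to $1-\overline I$. Thus $1-\overline I\le\delta$ for large $L$. ∎

The same argument bounds the charge that the 1-kink state transfers. For $C_1L^{(1-n)/2}\le h\le L^{1-n}$ and the phases selected above, Lemma 2 and Eq. (16) give $N_e(t)\le C/F$ throughout the stretched exponential time range. Together with Eq. (4), this places the maximal transfer between orders $F^{-1/3}$ and $F^{-1}$ when $F$ is small.

## VII. Conclusions and Discussions

We have proved a quantitative form of the kink dependence reported by Prasad and Garg. Well separated kinks melt ballistically, and the loss of imbalance is proportional to their number. Few-kink states freeze at a weaker potential than the CDW, by a factor that diverges with $L$.

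The results also change the interpretation of the thresholds. At fixed time, a long chain feels the potential only when $h/L^{1-n}$ is appreciable. The CDW threshold therefore has no finite thermodynamic limit, and neither does the potential strength needed to keep the charge crossing a single kink bounded. Our proof of long-lived memory in few-kink states uses only the local slope and assumes nothing about localized eigenstates.

Several questions remain open. At $T=\ell\le L^{1-n}$, the bounds on $h_K/L^{1-n}$ scale as $\ell^{-3}$ and $\ell^{-1}$. Both increase with $K$, but they do not prove monotonicity between neighbouring values of $K$. Extending Eq. (4) to $t\sim1/F$ would make the two powers agree. The constants are not optimized and are too weak to constrain data at $L=24$. We also do not address level statistics, entanglement growth or thermalization at infinite time. In particular, Eq. (7) is compatible with the weaker form of localization proposed in Ref. [8], in which thermal clusters grow sublinearly with $L$.

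## Appendix A. Dynamics of the Infinite Chain

Let $|\eta|$ count the pairs $x<y$ with $\eta_x=0$ and $\eta_y=1$. A hop to the right raises it by one. We have $D,D'\le|\eta|$, so only finitely many configurations have a given $|\eta|$.

If $\eta$ contains $p$ adjacent pairs $01$, it has $r(\eta)=2p+1$ kinks and $|\eta|\ge p(p+1)/2$. Therefore

$$
r(\eta)\le1+2\sqrt{2|\eta|}. \tag{A1}
$$

The absolute row and column sums of $H_0$ at $\eta$ are at most $2r(\eta)$. The Schur test then gives

$$
\|H_0^p|\eta\rangle\|\le C^p\sqrt{(|\eta|+p)!/|\eta|!}.
$$

Since $H_0^p$ raises $|\eta|$ by at most $p$, the exponential series converges for all $t$, even with any weight $e^{\rho|\eta|}$. All basis vectors are analytic vectors, so $H_0$ is essentially self-adjoint by Nelson's theorem [24]. The weighted convergence also justifies differentiating weighted norms.

Equation (9) follows by the Combes–Thomas method [25]. Let $S$ move the leftmost hole one site to the left, so that $\|S\|\le1$. The only terms of $H_0$ that change $D$ are $-S-S^\dagger$. The anti-Hermitian part of $e^{\rho D}H_0e^{-\rho D}$ is therefore $-\sinh\rho\,(S-S^\dagger)$, and

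$$
\frac d{dt}\|e^{\rho D}\psi\|\le2\sinh\rho\,\|e^{\rho D}\psi\| .
$$

Since $D(\omega)=0$, this proves the bound for $D$. The proof for $D'$ uses the rightmost particle. In a finite window the only change is that $S$ vanishes at the boundary.

## Appendix B. Proof of the Commutation Relation

On an auxiliary space with basis $|k\rangle$, $k\ge0$, define

$$
\begin{aligned}
A^{11}&=\mathsf a=\textstyle\sum a_k|k\rangle\langle k|,&\quad A^{10}&=\mathsf u=\textstyle\sum u_k|k\rangle\langle k+1|,\\
A^{00}&=\mathsf b=\textstyle\sum b_k|k\rangle\langle k|,& A^{01}&=\mathsf d=\textstyle\sum d_k|k\rangle\langle k-1|,\\
B^{11}&=\mathsf a'=-s\textstyle\sum u_k|k\rangle\langle k|,& B^{00}&=\mathsf b'=-s\textstyle\sum d_k|k\rangle\langle k|,
\end{aligned}
$$

and $B^{10}=B^{01}=0$. Then $\Omega_{\mu\eta}=\langle0|\prod_xA^{\mu_x\eta_x}|0\rangle$, with the product ordered from left to right.

Let $A\otimes B$ be the two-site operator with entry $A^{\mu_1\eta_1}B^{\mu_2\eta_2}$ in row $\mu_1\mu_2$ and column $\eta_1\eta_2$. We verify the local relation

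$$
[g,A\otimes A]=B\otimes A-A\otimes B, \tag{B1}
$$

which is of the type introduced by Sutherland [26]. The nonzero entries of $g$ are $g_{10,01}=g_{01,10}=1$ and $g_{10,10}=g_{01,01}=-\Delta$. The addition formulas give

$$
\begin{aligned}
a_{k\pm1}&=\Delta a_k\pm su_k,&\qquad u_{k\pm1}&=\Delta u_k\mp sa_k,\\
b_{k\pm1}&=\Delta b_k\mp sd_k,& d_{k\pm1}&=\Delta d_k\pm sb_k .
\end{aligned}\tag{B2}
$$

The table lists nine entries of Eq. (B1). Each scalar identity in it follows from Eq. (B2).

| Row, column | Entry of Eq. (B1) | Scalar identity |
|---|---|---|
| 11, 10 | $\Delta\mathsf{au}-\mathsf{ua}=\mathsf a'\mathsf u$ | $\Delta a_k-a_{k+1}=-su_k$ |
| 11, 01 | $\Delta\mathsf{ua}-\mathsf{au}=-\mathsf{ua}'$ | $\Delta a_{k+1}-a_k=su_{k+1}$ |
| 10, 11 | $\mathsf{da}-\Delta\mathsf{ad}=\mathsf a'\mathsf d$ | $a_{k-1}-\Delta a_k=-su_k$ |
| 01, 11 | $\mathsf{ad}-\Delta\mathsf{da}=-\mathsf{da}'$ | $a_k-\Delta a_{k-1}=su_{k-1}$ |
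| 00, 10 | $\Delta\mathsf{db}-\mathsf{bd}=-\mathsf{db}'$ | $\Delta b_{k-1}-b_k=sd_{k-1}$ |
| 00, 01 | $\Delta\mathsf{bd}-\mathsf{db}=\mathsf b'\mathsf d$ | $\Delta b_k-b_{k-1}=-sd_k$ |
| 10, 00 | $\mathsf{bu}-\Delta\mathsf{ub}=-\mathsf{ub}'$ | $b_k-\Delta b_{k+1}=sd_{k+1}$ |
| 01, 00 | $\mathsf{ub}-\Delta\mathsf{bu}=\mathsf b'\mathsf u$ | $b_{k+1}-\Delta b_k=-sd_k$ |
| 10, 10 | $\mathsf{du}-\mathsf{ud}=\mathsf a'\mathsf b-\mathsf{ab}'$ | $d_ku_{k-1}-u_kd_{k+1}=s(a_kd_k-u_kb_k)$ |

The entry $(01,01)$ is the negative of the last line. In the remaining six entries both sides vanish, because diagonal matrices commute and $B^{10}=B^{01}=0$.

Now fix $\mu$ and $\eta$. Choose an interval so large that both are filled on and beyond its two leftmost sites, and empty on and beyond its two rightmost sites. Only bonds inside this interval contribute to $\langle\mu|[\sum g_x,\Omega]|\eta\rangle$.

The sum of Eq. (B1) over these bonds telescopes to two end terms. At the left end, $\langle0|\mathsf a'=is\tau\langle0|\mathsf a$. At the right end, $\mathsf b'|0\rangle=0$. Hence $[\sum g_x,\Omega]=is\tau\Omega$, which is Eq. (11).

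## Appendix C. Proof of Lemma 2

We compare exponentials of the potential and of the conserved energy, in the spirit of Refs. [25,27]. Reflect the window if necessary so that its filled half is on the left. Up to a constant and an overall sign,

$$
H_\Lambda=\tilde H\equiv W+X,\qquad X=\pm\textstyle\sum g_x .
$$

Here $W$ is diagonal, $W(\omega)=0$, and each hop to the right raises $W$ by an amount in $[f,f']$. In particular $W(\eta)\ge f|\eta|$.

For $|\xi|\le1/f'$, the hopping entries of $e^{\xi W}Xe^{-\xi W}$ have modulus at most $e$. A configuration allows one hop per kink. Using $2|\chi_\eta\chi_{\eta'}|\le|\chi_\eta|^2+|\chi_{\eta'}|^2$ and then Eq. (A1), we find for every vector $\chi$

$$
|\langle\chi|e^{\xi W}Xe^{-\xi W}|\chi\rangle|\le4\langle\chi|r|\chi\rangle\le\langle\chi|\tfrac12W+E_0|\chi\rangle,\qquad E_0=4+\frac{64}f. \tag{C1}
$$

Let $\beta=1/(2f')$ and $0\le\xi\le\beta$. The families $e^{\xi W/2}e^{-\xi\tilde H}$ and $e^{-2\xi W}e^{\xi\tilde H}$ have the generators

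$$
-\tfrac12W-e^{\xi W/2}Xe^{-\xi W/2}\qquad\text{and}\qquad-W+e^{-2\xi W}Xe^{2\xi W}.
$$

By Eq. (C1), the Hermitian part of each is at most $E_0$. Integrating, and taking the adjoint of the second family, gives

$$
\|e^{\beta W/2}e^{-\beta\tilde H}\|\le e^{\beta E_0},\qquad\|e^{\beta\tilde H}e^{-2\beta W}\|\le e^{\beta E_0}.
$$

Since $W|\omega\rangle=0$, for every real $t$ we have

$$
\|e^{\beta W/2}e^{-i\tilde Ht}|\omega\rangle\|\le\|e^{\beta W/2}e^{-\beta\tilde H}\|\,\|e^{\beta\tilde H}|\omega\rangle\|\le e^{E_0/f'}. \tag{C2}
$$

If an end site has changed, then $|\eta|\ge w$ and so $W\ge fw$. This gives the first claim.

Jensen's inequality applied to Eq. (C2) gives $\langle W\rangle\le4E_0$. If $j$ particles have crossed the kink, then $j^2\le|\eta|\le W/f$. This gives the second claim. ∎
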